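# The splitting problem for braid groups of the projective plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that one can continuously add $m$ new points to $n\ge3$ unordered points of $\mathbb RP^2$ if and only if $2n(n-1)$ divides $m$. More generally, we solve the Fadell–Neuwirth splitting problem for $\mathbb RP^2$ over every group between the pure and the full braid group. The main tool is a rigidity theorem for sections over finite-index subgroups of surface braid groups. It also settles the case of five points on the sphere and a conjecture for the torus and the Klein bottle.

## 1. Introduction

Let $M$ be a closed connected surface and $F_n(M)$ its ordered configuration space. For $H\le S_n$ and $m\ge1$ put
$$D_H=F_n(M)/H,\qquad B_H=\pi_1D_H,\qquad B_{H,m}=\pi_1\big(F_{n+m}(M)/(H\times S_m)\big).$$
The *splitting problem* asks when the forgetful map $q\colon B_{H,m}\to B_H$ has a section. For $H=S_n$ we write $B_{n,m}\to B_n$. For $H=1$, the group $B_H$ is the pure braid group $P_n$.

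### Previous results for $\mathbb RP^2$

Gonçalves and Guaschi [GG1] proved that $P_{n+m}\to P_n$ does not split if $n\in\{2,3\}$ and $n+m\ge4$. They extended this to all $n\ge3$ in [GG2]. The best results I know for $B_{n,m}\to B_n$ are due to Makri [M1]:

* It never splits for $n=1$ and always splits for $n=2$.
* For $n\ge3$, splitting implies $m\equiv0$ or $(n-1)^2 \pmod{n(n-1)}$.
* For $n\geq 3$, it splits if $m=2n(n-1)$ or if $n(2n-1)(2n-2)$ divides $m$.

For each $n\ge3$ these statements leave infinitely many $m$ undecided.

### New results

**Theorem A.** *For $n\ge3$, the map $B_{n,m}(\mathbb RP^2)\to B_n(\mathbb RP^2)$ splits if and only if $2n(n-1)\mid m$.*

This is the case $H=S_n$ of the next theorem. Let $H$ act diagonally on ordered pairs, and put
$$d_j=2\gcd_{l\ne j}|H\cdot(j,l)|\qquad(1\le j\le n).$$

**Theorem B.** *Let $M=\mathbb RP^2$ and $H\le S_n$.*

1. *For $n\ge4$, $q$ splits if and only if $m$ is a non-negative integer combination of $d_1,\dots,d_n$.*
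2. *For $n=3$, $q$ splits if and only if $m$ is even (when $|H|\le2$), $m\equiv0,4\pmod 6$ (when $H=A_3$), or $12\mid m$ (when $H=S_3$).*

*Whenever $q$ splits, the corresponding fibration has a cross-section.*

For the mixed braid group with blocks $n_1,\dots,n_k$, the generators in (1) are $2n_i\gcd(n_1,\dots,n_i-1,\dots,n_k)$. The case $H=1$, $m=1$ recovers the theorem of [GG2].

Part (1) rests on the following result. Write $\Sigma=M\setminus\{x_1,\dots,x_n\}$, so that $\pi_1\Sigma$ is the kernel of $B_{n,1}\to B_n$.

**Theorem C.** *Let $M$ be any closed connected surface and let $n\ge4$, with $n\ge5$ if $M=S^2$. Let $\Gamma\le B_n$ have finite index and let $s\colon\Gamma\to B_{n,1}$ be a section. Then $s(\Gamma)$ normalises a subgroup of $\pi_1\Sigma$ generated by a loop around one puncture $x_j$. Moreover, $\Gamma$ fixes $j$, and $x_j^*TM$ has a nowhere zero section over the cover $D_\Gamma$ of $F_n(M)/S_n$ corresponding to $\Gamma$.*

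**Corollary D.**

1. *For $n\ge5$, $B_{n,m}(S^2)\to B_n(S^2)$ splits if and only if $n(n-1)(n-2)\mid m$.*
2. *For the torus or Klein bottle and $H=S_{n_1}\times\dots\times S_{n_k}$, $q$ splits if and only if $m$ is a non-negative integer combination of the $n_i$.*
3. *If $\chi(M)<0$ and $n\ge4$, then $q$ does not split for any $H$ or $m$.*

Chen and Salter [CS1] proved (1) for $n\ge6$, and sufficiency for $n\geq 3$, leaving necessity for $n=5$ open. Necessity in (2) was conjectured by Gonçalves, Guaschi and Pereiro [GGP]. In (3), for $H=S_n$ and orientable genus $g$, the known necessary condition was $(n+2g-2)\mid m$ [M2]. I do not treat $n=2,3$ when $\chi(M)<0$.

Studying sections through lifts of Dehn twists and point-pushing subgroups follows [C, CS1, CS2]. The correspondence between curves and vertices of trees is as in [KLS]. The construction in §4 is a form of cabling, as in [CS1], and extends Makri's case $m=2n(n-1)$. The main new step is Lemma 5.

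## 2. Twists and trees

We use standard facts about mapping class groups; see [FM], and [Sc, Ko] for non-orientable surfaces.

For finite $Z\subset M$, let $G(Z)$ be the group of mapping classes of $(M,Z)$ that fix $Z$ pointwise and become trivial when $Z$ is forgotten. The pure braid group maps onto $G(Z)$. The kernel is the image of $\pi_1\mathrm{Homeo}(M)$, and is central.

Suppose $S=M\setminus Z$ has $\chi(S)<0$. Give it a complete hyperbolic metric of finite area. The Birman sequence
$$1\to\pi=\pi_1(S,z)\to G(Z+z)\to G(Z)\to1$$
identifies $G(Z+z)$ with the group of *lifts* of elements of $G(Z)$ to the universal cover $\tilde S$, and $\pi$ with the deck group.

Lifts act on the circle at infinity, hence on geodesics and on *cusps* (parabolic fixed points). Call an element of $\pi$ *peripheral* if it is parabolic or trivial. Viewed in $G(Z+z)$, the maximal parabolic subgroups of $\pi$ are generated by the Dehn twists about curves surrounding just $z$ and one point of $Z$.

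A *$k$-curve* is a simple closed geodesic $\alpha$ together with a disc in $M$, its *inside*, which it bounds and which contains exactly $k$ points of $Z$. Its twist $T=T_\alpha$, in either direction, lies in $G(Z)$.

Let $\mathcal T_\alpha$ be the dual tree. Its edges are the lifts of $\alpha$, and its vertices are the complementary regions in $\tilde S$. A vertex has *type* inner or outer, according to the side it covers. If the axis of $g\in\pi$ crosses lifts of $\alpha$, these lifts form an axis in $\mathcal T_\alpha$ along which $g$ translates.

For a vertex $v$, let $\pi_v$ be its stabiliser in $\pi$, and let $T_v$ be the lift of $T$ that is the identity on the region $v$. We use three facts.

* A non-trivial element of $\pi_v$ fixes at most one edge at $v$, since it preserves at most one geodesic. A parabolic element fixes none.
* We have $gT_vg^{-1}=T_{gv}$ for $g\in\pi$. If the edge $e$ has inner end $v$ and outer end $v'$, then $T_v$ and $T_{v'}$ commute, and $a_e=T_vT_{v'}^{-1}$ generates the stabiliser of $e$ in $\pi$. Also $a_{ge}=ga_eg^{-1}$.
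* Viewed in $G(Z+z)$, $T_v$ is the twist about a curve $c(v)$ that becomes $\alpha$ when $z$ is forgotten. The point $z$ is inside $c(v)$ exactly when $v$ is inner. Adjacent vertices give disjoint curves.

For the last fact, put $z$ between two parallel copies of $\alpha$ and use the transitivity of $\pi$ on edges.

**Lemma 1.** *Let $\tau$ be a lift of $T^N$, $N\neq0$, that fixes a vertex of $\mathcal T_\alpha$. Its fixed set is a vertex, an edge, or the star of a vertex $w$. The last case occurs exactly when $\tau=T_w^N$.*

*Proof.* If $\tau$ fixes $w$, then $\tau=gT_w^N$ with $g\in\pi_w$, and $\tau$ permutes the edges at $w$ as $g$ does. So it fixes at most one of them unless $\tau=T_w^N$. This equality cannot hold at two adjacent vertices, and the fixed set is connected. ∎

We say $\tau$ is *centred at $w$* if its fixed set is $\{w\}$ or the star of $w$. If $g\in\pi_w$ is peripheral, then $gT_w^N$ is centred at $w$.

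**Lemma 2.** *Suppose $|Z|\ge2$ and $\chi(S)\le-2$.*

(a) *Every closed geodesic, and every geodesic joining two cusps, crosses a 2-curve. Any two lifts of 2-curves are joined by a finite chain of such lifts in which consecutive members cross.*

(b) *If $g\in\pi$ is not peripheral, there is a 2-curve $\alpha$ such that no lift of a non-zero power of $T_\alpha$ commutes with $g$.*

(c) *Given two distinct cusps, there is a 2-curve $\alpha$ such that no lift of a non-zero power of $T_\alpha$ fixes both.*

*Proof.* (a) Cut $S$ into discs by finitely many disjoint geodesic arcs, each joining two different points of $Z$. Each arc lies inside a 2-curve. The open pair of pants inside a 2-curve contains no simple closed geodesic. So a simple closed geodesic crossing none of these 2-curves would miss all the arcs, which is impossible. Thus these 2-curves fill: they cut $S$ into discs and once-punctured discs. Both assertions follow, since the union of their lifts is connected.

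(b) Choose $\alpha$ so that $g$ has an axis in $\mathcal T_\alpha$. If a lift $\tau$ of $T_\alpha^N$ commutes with $g$, then some $\tau^ag^b$ with $a\ne0$ fixes this axis pointwise. This contradicts Lemma 1.

(c) Choose $\alpha$ so that the two cusps belong to different regions. A lift of $T_\alpha^N$ that fixes a cusp of the region $w$ equals $gT_w^N$ with $g\in\pi_w$ peripheral. It is therefore centred at $w$, and it cannot have two centres. ∎

## 3. Proof of Theorem C

Let $X=\{x_1,\dots,x_n\}$. The hypotheses say that $n\ge4$ and $\chi(\Sigma)\le-3$. We first prove the mapping class version.

**Proposition.** *If $\Gamma\le G(X)$ has finite index and $s\colon\Gamma\to G(X+y)$ is a section, then $s(\Gamma)$ fixes a unique cusp of $\tilde\Sigma$.*

Uniqueness follows from Lemma 2(c). Hence a cusp fixed by a finite-index normal subgroup of $s(\Gamma)$ is fixed by $s(\Gamma)$, and we may shrink $\Gamma$ when convenient. Throughout, $N\geq 1$ is such that $\gamma^N\in\Gamma$ for all $\gamma\in G(X)$.

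### Step 1. Images of twists

The *large side* of a 2-curve of $\Sigma$ is its outside. The large side of a 3-curve is its inside. As a punctured surface, a large side is $M$ minus $n-1$ points or $S^2$ minus four points. So Lemma 2 applies to it, and the twists about its own 2-curves lie in $G(X)$.

For a 2-curve or 3-curve $c$, put $\sigma_c=s(T_c^N)$. This is a lift of $T_c^N$ to $\tilde\Sigma$.

**Lemma 3.** *The lift $\sigma_c$ fixes a vertex of $\mathcal T_c$. If it is centred at a vertex $w$ over the large side, then $\sigma_c=gT_w^N$ with $g$ peripheral.*

*Proof.* Let $W$ be the large side. For each 2-curve $d$ of $W$, the lift $\rho_d=s(T_d^N)$ acts on $\mathcal T_c$ and commutes with $\sigma_c$.

Suppose $\sigma_c$ translates along an axis. The axis contains a vertex $w$ over $W$. Its two edges at $w$ are two cusps of $\tilde W$. Choose $d$ for these cusps by Lemma 2(c). Some $\rho_d^a\sigma_c^b$ with $a\ne0$ fixes the axis pointwise. On the region $w$ it is a lift of $T_d^{aN}$ fixing both cusps, a contradiction.

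Now let $\sigma_c=gT_w^N$ be centred at $w$ over $W$. Every $\rho_d$ fixes $w$, so it commutes with $T_w$ and hence with $g$. By Lemma 2(b), $g$ is peripheral in $W$. If $g\ne1$, it fixes no edge, because $\sigma_c$ is centred at $w$. So $g$ is peripheral in $\Sigma$. ∎

Call $c$ *good* if $\sigma_c$ is centred at a vertex over the large side.

**Lemma 4.** *If the disc of a 2-curve $c'$ lies inside a 3-curve $c$, then $c$ or $c'$ is good.*

*Proof.* Suppose neither is good. By Lemmas 1 and 3, $\sigma_c$ fixes exactly one region $R$ over the outside of $c$, and $\sigma_{c'}$ fixes exactly one region $R'$ over the inside of $c'$. The two lifts commute, so $\sigma_c$ also fixes $R'$.

Hence $\sigma_c$ fixes the path from $R$ to $R'$ in the tree dual to $c\cup c'$. This path passes through a region over the piece between $c$ and $c'$. There $\sigma_c$ agrees with a deck transformation preserving two boundary geodesics, so it is the identity. Thus $\sigma_c=T_w^N$ for a vertex $w$ over the inside of $c$, and $c$ is good after all. ∎

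### Step 2. A dichotomy

Fix $x\in X$. Put
$$S=M\setminus(X-x),\qquad \pi=\pi_1S,\qquad K=\Gamma\cap\pi_1(S,x).$$
Then $K$ is normal in $\Gamma$ and has finite index in $\pi$. Let $\theta=\theta_x\colon\Gamma\to G(X-x+y)$ be $s$ followed by forgetting $x$.

Identify both $G(X)$ and $G(X-x+y)$ with the group of lifts of $G(X-x)$ to $\tilde S$. Then $\gamma$ and $\theta(\gamma)$ lift the same mapping class. In particular $\theta(K)\subset\pi$.

**Lemma 5.** *One of the following holds.*

(I) *For every 2-curve $\alpha$ of $S$ there is a type-preserving simplicial map $h\colon\mathcal T_\alpha\to\mathcal T_\alpha$ such that, for all $k\in K$, vertices $v$ and edges $e$,*
$$h(kv)=\theta(k)h(v),\qquad \theta(T_v^N)=T_{h(v)}^N,\qquad\theta(a_e^N)=a_{h(e)}^N.$$

(II) *Every element of $\theta(K)$ is peripheral.*

*Proof.* Fix $\alpha$. Call a vertex $v$ *regular* if $\theta(T_v^N)$ is centred at a vertex of the same type as $v$. In that case let $h(v)$ be the centre.

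The curve $c(v)\subset\Sigma$ is a 3-curve if $v$ is inner and a 2-curve if $v$ is outer. In both cases $x$ lies on its large side. If $c(v)$ is good, forgetting $x$ in the formula of Lemma 3 shows that $v$ is regular. So by Lemma 4, every edge has a regular end.

Suppose both ends $v,v'$ of $e$ are regular. The lifts $\theta(T_v^N)$ and $\theta(T_{v'}^N)$ commute, so each fixes the centre of the other. These centres have different types. By Lemma 1 they span an edge $h(e)$, and
$$\theta(T_v^N)=T_{h(v)}^N,\qquad\theta(T_{v'}^N)=T_{h(v')}^N,\qquad\theta(a_e^N)=a_{h(e)}^N.\tag{1}$$

Suppose $v$ is not regular. Its neighbours $v'$ are all regular, and $\theta(T_v^N)$ fixes all the vertices $h(v')$. If two of these were distinct, its fixed set would be a star centred at a vertex of the type of $v$, making $v$ regular. So they coincide, and we define $h(v)$ to be their common value.

We obtain a map $h=h_\alpha$ with $h(kv)=\theta(k)h(v)$ for $k\in K$. Each edge is either collapsed to a vertex, or mapped to an edge with (1) holding.

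Let $e$ be an edge not collapsed by $h_\alpha$. Let $f$ be a lift of a 2-curve $\beta$ that crosses $e$. Then $a_e^N$ translates along an axis in $\mathcal T_\beta$ containing $f$, by some length $\ell$. By (1), $\theta(a_e^N)$ is conjugate in $\pi$ to $a_e^N$, so it also has translation length $\ell$. Hence $h_\beta$ maps each segment of length $\ell$ of that axis to a path whose ends are at distance at least $\ell$. So $f$ is not collapsed.

By Lemma 2(a), either no edge of any $\mathcal T_\alpha$ is collapsed, or all are. The first case is (I). In the second, each $h_\alpha$ is constant, so $\theta(K)$ fixes a vertex of each $\mathcal T_\alpha$. Lemma 2(a) then gives (II). ∎

### Step 3. Alternative (II) holds for some $x$

Suppose (I) holds for both $x_3$ and $x_4$. Use the notation of Step 2 with $x=x_3$. Take a 2-curve $\alpha$ around $x_1,x_2$ and an inner vertex $v$. Put $K_v=K\cap\pi_v$, so that $\theta(K_v)\subset\pi_{h(v)}$.

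We claim that $\theta$ kills every parabolic $u\in K_v$. In $G(X)$, $u$ is a power of $T_c$, where $c$ is a 2-curve around $x_3$ and $x_i$, with $i\in\{1,2\}$. The point $x_4$ is outside $c$. By (I) for $x_4$, the element $\theta_{x_4}(T_c^N)$ is a power of a twist about a curve surrounding only $x_3$ and $x_i$, and not $y$. Therefore $s(u^N)$ becomes trivial when both $x_3$ and $x_4$ are forgotten.

On the other hand, $\pi_{h(v)}$ injects into $\pi_1(S\cup\{x_4\})$. Indeed $\chi(S\cup\{x_4\})\le-1$, so the outside of $\alpha$ in that surface is not a disc. Hence $\theta(u)^N=1$, and so $\theta(u)=1$.

The group $\pi_{h(v)}$ is the fundamental group of a pair of pants. Choose $\varepsilon\colon\pi_{h(v)}\to\mathbb Z$ with $\varepsilon(a_f)=1$ for the edges $f$ at $h(v)$.

The group $K_v$ is the fundamental group of a finite cover of the inside of $\alpha$. The coherently oriented boundary circles of this cover are represented by elements $a_e^{d}$ with $d>0$, and (I) gives $\varepsilon\theta(a_e^d)=d$. So $\varepsilon\theta$ is positive on their sum. But their sum is homologous to a sum of loops around cusps, on which $\varepsilon\theta$ vanishes. This is a contradiction.

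### Step 4. An invariant curve

Fix $x$ satisfying (II). We claim that, after shrinking $\Gamma$, there is a 2-curve $\delta$ of $S\setminus y$, surrounding $y$ and some $x_j$, such that
$$\theta(\Gamma)\text{ preserves }\delta\qquad\text{and}\qquad\theta(K)\subset\langle T_\delta\rangle.\tag{2}$$

A subgroup of $\pi$ consisting of peripheral elements lies in a maximal parabolic subgroup $\langle T_\delta\rangle$. If $\theta(K)\ne1$, then (2) follows because $\theta(\Gamma)$ normalises $\theta(K)$.

Suppose $\theta(K)=1$. Then $L=s(K)$ lies in $\pi_1(S\setminus y,x)$. It is finitely generated and non-abelian. It has infinite index, because it meets the infinite kernel of $\pi_1(S\setminus y)\to\pi$ trivially. So the convex core of $L$ has a finite, non-empty set of closed boundary geodesics. As $s(\Gamma)$ normalises $L$, the group $\theta(\Gamma)$ permutes their images in $S\setminus y$.

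A finite filling family of closed geodesics has finite stabiliser, whereas $\theta(\Gamma)$ is infinite. So these geodesics fill a proper subsurface. Its boundary yields a simple closed geodesic $\delta$ preserved by a finite-index subgroup of $\theta(\Gamma)$. After forgetting $y$, the class of $\delta$ is preserved by a finite-index subgroup of $G(X-x)$, so it is peripheral by Lemma 2(b). Thus $\delta$ surrounds exactly $y$ and one point $x_j$. This proves (2).

### Step 5. A fixed vertex

Now use $x$ as base point, and regard $G(X+y)$ as the group of lifts of $G(X-x+y)$ to the universal cover of $S\setminus y$. By (2), $\Gamma$ acts on $\mathcal T_\delta$ through $s$, and $K$ acts by lifts of powers of $T_\delta$.

*The stabiliser in $K$ of an inner vertex, and hence of an edge, is cyclic and peripheral.* If $s(k)$ fixes an inner vertex $v$, it is supported inside $c(v)$. This disc contains only the marked points $x_j,y,x$. Forgetting $y$ shows that $k$ is a power of the twist about the resulting curve around $x_j$ and $x$.

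*Every parabolic $u\in K$ fixes a vertex.* Otherwise $s(u)$ has an axis, which passes through an outer vertex $w$. Identify the outside of $\delta$ with $S$. A mapping class preserving $\delta$ induces there the class obtained by forgetting $y$. The two edges of the axis at $w$ become two cusps of $\tilde S$. Choose a 2-curve $\alpha$ for them by Lemma 2(c).

Let $v$ be the vertex of $\mathcal T_\alpha$ fixed by $u$. Then $\gamma=T_v^N\in\Gamma$ commutes with $u$. So some $s(\gamma^au^b)$ with $a\ne0$ fixes the axis pointwise. On the region $w$ it is a lift of $T_\alpha^{aN}$ fixing both cusps, a contradiction.

*The group $K$ fixes a vertex.* Let $S'$ be the finite cover of $S$ with group $K$, with its cusps truncated. By the previous assertion there is an equivariant map $\tilde S'\to\mathcal T_\delta$ sending each boundary line to a vertex. Make it transverse to the midpoints of the edges.

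The preimage of the midpoints descends to finitely many disjoint simple closed curves in $S'$. Each represents an element of an edge stabiliser, so it bounds a disc or a boundary collar. Removing these discs and collars leaves a connected subsurface carrying all of $K$. Its preimage in $\tilde S'$ is connected and $K$-invariant, and its image in the tree misses all midpoints. So $K$ fixes a vertex $v$.

Since $K$ is not cyclic, $v$ is outer and is the only fixed vertex. Since $K$ is normal, $\Gamma$ fixes $v$. Hence $s(\Gamma)$ normalises $\langle T_v\rangle$. The curve $c(v)$ surrounds exactly $x_j$ and $y$, so $\langle T_v\rangle$ is a maximal parabolic subgroup of $\pi_1(\Sigma,y)$. This proves the Proposition. ∎

### Step 6. Braid groups

Let $\Gamma$ and $s$ be as in Theorem C, and put $\Gamma_0=\Gamma\cap P_n$. Let $\bar s\colon\Gamma_0\to G(X+y)$ be induced by $s$.

Let $\zeta$ lie in the central kernel of $\Gamma_0\to G(X)$. Then $\bar s(\zeta)\in\pi_1\Sigma$ commutes with $\bar s(\Gamma_0)$, so it is peripheral by Lemma 2(b). If some $\bar s(\zeta)$ is non-trivial, $s(\Gamma_0)$ fixes its cusp. Otherwise $\bar s$ descends to a finite-index subgroup of $G(X)$, and the Proposition gives a fixed cusp.

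In both cases the cusp is unique by Lemma 2(c), so $s(\Gamma)$ fixes it. Let $C\le\pi_1\Sigma$ be its stabiliser and $x_j$ the corresponding puncture. Then $s(\Gamma)$ normalises $C$, and $\Gamma$ fixes $j$.

Let $U\to D_\Gamma$ be the unit circle bundle of $x_j^*TM$. Placing a new point near $x_j$ in the given direction defines a homomorphism $\pi_1U\to q^{-1}(\Gamma)$ over $\Gamma$. With a suitable base path, it maps the fundamental group of the fibre isomorphically onto $C$. It is therefore injective. Since $C$ is its own normaliser in $\pi_1\Sigma$, the image is the normaliser of $C$ in $q^{-1}(\Gamma)$.

Thus $s$ splits the exact sequence $1\to\mathbb Z\to\pi_1U\to\Gamma\to1$. This gives a section of $U$ over the 2-skeleton, which extends because the circle is aspherical. Theorem C is proved. ∎

## 4. Proofs of Theorem B(1) and Corollary D

Let $H_j$ be the stabiliser of $j$ in $H$. Let $g_j$ be the gcd of the sizes of its orbits on $\{1,\dots,n\}\setminus\{j\}$. Then $d_j=2g_j|Hj|$.

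### Construction on $\mathbb RP^2$

Fix an $H$-orbit $O$ of indices. By Bézout's identity there is an $H$-invariant integer function $\kappa(j,l)$, for $j\in O$ and $l\ne j$, with $\sum_l\kappa(j,l)=g_j$.

Given a configuration and $j\in O$, choose an orthonormal frame at $x_j$. The projective line through $x_j$ and $x_l$ has an angle $\vartheta_l\in\mathbb R/\pi\mathbb Z$. The equation
$$\sum_{l\ne j}2\kappa(j,l)(\vartheta-\vartheta_l)\equiv0\pmod{2\pi}$$
has exactly $2g_j$ solutions $\vartheta\in\mathbb R/2\pi\mathbb Z$. The resulting set of directions is unchanged when the frame is rotated or reflected.

Place new points in these directions, at a distance from $x_j$ that is a small fixed fraction of the least distance between the points already present. Doing so for all $j\in O$ continuously adds $d_j$ points over $D_H$. The operation can be repeated, and can be applied after any other cross-section. This proves sufficiency in Theorem B(1), and it also works for $n=3$.

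### Divisibility

Suppose $q$ has a section and $n$ is as in Theorem C. Through the section, $B_H$ permutes the $m$ new strands. Let $\Gamma$ be the stabiliser of one of them. Forgetting the others gives a section $\Gamma\to B_{n,1}$.

By Theorem C, $\Gamma\le B_{H_j}$ for some $j$, and $x_j^*TM$ has a unit section over $D_\Gamma$. The orbit of the chosen strand has size
$$|Hj|\cdot k,\qquad\text{where }k=[B_{H_j}:\Gamma].\tag{3}$$

**Lemma 6.** *If $M=\mathbb RP^2$, then $2g_j\mid k$. If $M=S^2$ and $H=S_n$, then $(n-1)(n-2)\mid k$.*

*Proof.* Fix $p\in M$ and identify $T_pM$ with $\mathbb C$. Let $R_t\in SO(3)$ be rotation about $p$ by the angle $t$. Let $A=F_{n-1}(M\setminus p)/H_j$ be the subspace of $D_{H_j}$ where $x_j=p$.

For $(R,a)\in SO(3)\times A$, the $k$ points of $D_\Gamma$ above $Ra$ give unit vectors $\xi_1,\dots,\xi_k$ at $Rp$. Define the continuous function
$$f(R,a)=\prod_iR^{-1}\xi_i\in S^1.$$
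Then $f(1,R_ta)=e^{ikt}f(R_t,a)$. The loop $t\mapsto f(R_t,a)$, $0\le t\le2\pi$, has degree zero because $\pi_1SO(3)$ is finite. So $f(1,\cdot)$ induces a homomorphism $\lambda\colon\pi_1A\to\mathbb Z$ taking the value $k$ on the loop $t\mapsto R_ta$.

In the spherical case, $\pi_1A$ is the Artin braid group on $n-1$ strands, so $\lambda$ is a multiple of the exponent sum. The loop is the full twist, whose exponent sum is $\pm(n-1)(n-2)$.

In the projective case, $M\setminus p$ is a Möbius band. The winding numbers $w_l$ of the strands around its core give a surjection $\pi_1F_{n-1}(M\setminus p)\to\mathbb Z^{n-1}$. By general position, its kernel is normally generated by loops in which one point encircles a nearby one. Carrying the pair around the band conjugates such a loop to its inverse, so $\lambda$ kills it.

Thus $\lambda=\sum_l\kappa_lw_l$ on pure braids, for some integers $\kappa_l$. Invariance under conjugation in $\pi_1A$ makes $\kappa_l$ constant on $H_j$-orbits. With the core suitably oriented, the rotation loop has $w_l=2$ for all $l$. Hence $k=2\sum_l\kappa_l$ is divisible by $2g_j$. ∎

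By (3) and Lemma 6, on $\mathbb RP^2$ the size of each orbit of new strands is a multiple of some $d_j$. This completes the proof of Theorem B(1). ∎

### Proof of Corollary D

(1) Necessity follows from (3) and Lemma 6. Sufficiency is proved in [CS1].

(2) A nowhere zero vector field on $M$ lets one add a point next to each point of a block, which gives sufficiency [GGP]. For $n\ge4$, necessity follows from (3). For $n\le3$, either some $n_i=1$ and there is nothing to prove, or there is only one block. In that case [GGP, Theorem 1.1] states that $q$ splits if and only if $n\mid m$.

(3) A splitting gives a finite cover of $F_n(M)$ over which some $x_j^*TM$ has a nowhere zero section. Choose a retraction $r$ of $M$ onto a simple closed curve. One exists because $M$ contains a simple closed curve crossing a two-sided curve exactly once.

Map $z\in M$ to the configuration with $x_j=z$ whose other points are the rotations of $r(z)$ along the curve by $n-1$ distinct non-zero angles. These $n$ points are distinct. Pulling back along this map gives a nowhere zero vector field on a finite cover of $M$, contradicting $\chi(M)<0$. ∎

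## 5. Three points: proof of Theorem B(2)

### Necessity

For $n\geq 2$, the group $B_n(\mathbb RP^2)$ maps onto the mapping class group with $n$ marked points. The kernel is generated by the full twist [Sc], which is the unique element of order two [GG1]. A section of $q$ therefore descends to a section $s$ of mapping class groups. Write $X$ for the three old points and $Y$ for the $m$ new ones.

By Nielsen realisation [Ke], a finite group of mapping classes of $(\mathbb RP^2,X\cup Y)$ is realised by isometries of a hyperbolic metric on the complement. By uniformisation, such a realisation is conjugate to a subgroup of $SO(3)$ acting on $\mathbb RP^2$. Two realisations of the same group are conjugate by a homeomorphism isotopic to the identity relative to $X\cup Y$, by uniqueness of Teichmüller maps.

Take $X$ to be the three coordinate axes. The rotation groups $V_4\subset A_4\subset\mathcal O$, where $\mathcal O$ is the group of the cube, embed in the mapping class group of $(\mathbb RP^2,X)$. They induce the permutation groups $1$, $A_3$ and $S_3$. We realise their images under $s$ whenever these are defined.

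**Any $H$.** The group $V_4$ has exactly three fixed points in $\mathbb RP^2$, and these must be $X$. Its other orbits have even size, so $m$ is even.

**$H=A_3$.** The group $A_4$ has one orbit of size 3, which must be $X$, and one of size 4. All its other orbits have size 6 or 12. So $m\equiv0,4\pmod6$.

**$H=S_3$.** Let $D\subset\mathcal O$ be the stabiliser of $[1:1:1]$. It has order 6 and acts on $\mathbb RP^2$ by permuting coordinates. Let $r\in D$ be the involution fixing $x_3=[0:0:1]$. It reverses the local orientation at $x_3$.

The $D$-orbits of $[-u:-u:1]$, for $0\le u\le\frac12$, deform $X$ to a configuration fixed pointwise by the half-turn $\iota$ about $[1:1:1]$. So in the mapping class group, $D$ lies both in $\mathcal O$ and in a finite group $D\times\langle\iota\rangle$, with $\iota$ fixing $X$ pointwise.

In any realisation of $s(D)$, the subgroup of order 3 has a unique fixed point $p$. The circle $\ell$ of fixed points of $r$ passes through $p$ and $x_3$. Consider the statement:

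> $(*)$ The two arcs of $\ell\setminus\{p,x_3\}$ contain equally many points of $Y$.

Its truth does not depend on the realisation. In a realisation of $s(D\times\langle\iota\rangle)$, the involution $\iota$ commutes with the rotation of order 3, so it is the half-turn about $p$. It fixes $x_3$ and exchanges the two arcs. Hence $(*)$ holds.

Now realise $s(\mathcal O)$. Up to conjugacy this is the standard action, and $X$ is its unique orbit of size 3. The circle $\ell$ consists of the points $[1:1:t]$, with $p$ at $t=1$ and $x_3$ at $t=\infty$. The set $Y\cap\ell$ is invariant under $t\mapsto-t$. So $(*)$ implies that it has no point with $-1\le t<1$.

In particular, $Y$ omits $[1:1:-1]$ and $[1:1:0]$. These represent the unique $\mathcal O$-orbits of sizes 4 and 6. All remaining orbits outside $X$ have size 12 or 24, so $12\mid m$.

### Sufficiency

For $|H|=1,2,3,6$, the construction of §4 adds $2,4,6,12$ points respectively, as often as we like. It remains to construct cross-sections with $m=2$ for $|H|=2$, and with $m=4$ for $H=A_3$. Let $v_i$ denote a unit vector representing $x_i$.

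**$H=\langle(1\,2)\rangle$ and $m=2$.** Use coordinates in the basis $v_1+v_2,\ v_1-v_2,\ v_1\times v_2$. This basis is well defined up to signs and exchange of the first two vectors. The points $x_1,x_2$ are $[1:\pm1:0]$. Write $x_3=[a:b:c]$. If $|a|\ge|b|$, add
$$[0:1:0]\qquad\text{and}\qquad\big[c:0:-\operatorname{sgn}(a)\sqrt{a^2-b^2}\big].$$
If $|b|\ge|a|$, use the same rule with the first two coordinates exchanged.

When $|a|=|b|$ we have $c\ne0$, and both rules give $\{[1:0:0],[0:1:0]\}$. The pair is therefore continuous, and it is independent of the choices. Its points differ from each other and from $x_1,x_2$. The first displayed point is not $x_3$, since $|a|\geq|b|$. The second could equal $x_3$ only if $b=0$, but $[c:0:-a]\ne[a:0:c]$.

**$H=A_3$ and $m=4$.** Up to an overall sign there are four choices of $(v_1,v_2,v_3)$, each forming a Euclidean triangle. On the closed set $\mathcal C\subset D_H$ of collinear configurations, one of these triangles contains $0$ in its interior and is acute, and the other three are obtuse.

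Let $\mathcal U\supset\mathcal C$ be the open set where one triangle is acute and three are obtuse. On $\mathcal U$ use the acute one. Let $a_1,a_2,a_3>0$ be the barycentric coordinates of its circumcentre. Choose a continuous function $t\colon D_H\to[0,1]$ that vanishes near $\mathcal C$, with $1-t$ supported in $\mathcal U$. On $\mathcal U\setminus\mathcal C$ add
$$[v_i+tv_{i+1}-v_{i+2}]\quad(i\in\mathbb Z/3)\qquad\text{and}\qquad\Big[\sum_i\big((1-t)a_i+t\big)v_i\Big].$$
Comparing coordinates in the basis $(v_1,v_2,v_3)$ shows that these four points are distinct and avoid $X$.

Where $t=1$ they are the points $[v_1\pm v_2\pm v_3]$. This set is independent of all signs, so it extends the rule outside $\mathcal U$.

Near $\mathcal C$ the fourth point is the normal to the plane of the triangle, which extends continuously over $\mathcal C$. On $\mathcal C$ this normal lies off the line through $X$, and the other three points are the distinct directions of the sides. None of these is in $X$, because the unique linear relation among the $v_i$ has positive coefficients.

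This completes the proof of Theorem B, and hence of Theorem A. ∎
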